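\documentclass[a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem*{thmx}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\interior}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sst}{\mathcal{S}^{\mathrm{st}}}

\begin{document}

\title[Torsion and the Q-form conjecture]{Torsion and the Q-form conjecture for simply-connected $4k$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

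\begin{abstract}
Let $q$ be even and $B$ simply-connected. Nagy proved that normally bordant normal $(q{-}1)$-smoothings of $2q$-manifolds over $(B,\xi)$ with isomorphic Q-forms are h-cobordant, provided that $H_q(B)$ is free. This is a special case of Crowley's Q-form conjecture. We show that the conjecture is false in every dimension $4k\ge 8$, even up to homotopy equivalence, and that every finitely generated abelian group with non-cyclic torsion occurs as $H_q(B)$ in a counterexample.

We also prove a corrected statement, with no hypothesis on the homology of $B$. A normal bordism and an isomorphism of Q-forms determine a \emph{linking obstruction} in an explicit finite group, and this is the only obstruction to an h-cobordism. As applications, we prove the conjecture for cyclic torsion (under a condition on the Wu class) and for indefinite forms with torsion of odd order, and we determine the stable smoothing set of every simply-connected $4k$-manifold with $k \geq 2$.
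\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Kreck \cite{K} reduced the classification of $2q$-manifolds up to connected sum with copies of $S^q\times S^q$ to a bordism problem for normal $(q{-}1)$-smoothings. To classify them up to diffeomorphism, one needs the invariants that are lost under stabilisation.

Throughout, $q\geq 2$ is even, $B$ is a simply-connected CW-complex and $\xi$ is an oriented stable vector bundle over $B$. The \emph{Q-form} of a normal $(q{-}1)$-smoothing $f:M\to B$ of a closed $2q$-manifold consists of the intersection form on $H_q(M)$ and the map $f_*:H_q(M)\to H_q(B)$.

\begin{thmx}[Nagy {\cite[Theorem 1.2]{N1}}]
Suppose that $H_q(B)$ is free. Then every normal bordism between normal $(q{-}1)$-smoothings with isomorphic Q-forms is normally bordant, rel boundary, to an h-cobordism.
\end{thmx}

Following \cite{N1}, we call this statement without the freeness hypothesis Crowley's \emph{Q-form conjecture} (see \cite[Problem 11]{MATRIX}). We will disprove it, and identify the one invariant that it overlooks.

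For a normal $(q{-}1)$-smoothing $f:M\to B$ let
\[
A=H_q(B)/f_*(\Tor H_q(M)),\qquad A^\vee=\Hom(A,\Q/\Z).
\]
The group $A$ depends only on the bordism class of $f$, and the Wu class $v_q(\xi)$ defines an element $v\in A^\vee$ with $2v=0$ (Lemma \ref{lem:A}). The \emph{reduced Q-form} $\bar E(M,f)$ is the lattice $H_q(M)/\Tor$ with its intersection form and its map to $A$. An isomorphism of Q-forms induces one of reduced Q-forms.

To a normal bordism $W$ and an isomorphism $I$ between the reduced Q-forms of its two ends we associate a skew-symmetric pairing $b(W,I)$ on $(\Tor A)^\vee$, the \emph{linking obstruction}. It lies in a finite group
\[
\LL(A,v)\cong \Lambda^2(\Tor A)\oplus(\Z/2)^{\epsilon},
\]
where $\epsilon=1$ if $v$ is non-zero on some element of order $2$, and $\epsilon=0$ otherwise.

\begin{thm}\label{thm:class}
Two closed simply-connected $2q$-manifolds are diffeomorphic (h-cobordant, if $q=2$) if and only if they have normal $(q{-}1)$-smoothings over a common normal $(q{-}1)$-type for which there are a normal bordism $W$ and an isomorphism $I$ of reduced Q-forms with $b(W,I)=0$.
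\end{thm}

This follows from the h-cobordism theorem and the following more precise statement.

\begin{thm}\label{thm:main}
Let $f_i:M_i\to B$, $i=0,1$, be normal $(q{-}1)$-smoothings, $F:W\to B$ a normal bordism between them, and $I:\bar E(M_0,f_0)\to\bar E(M_1,f_1)$ an isomorphism. Then $F$ is normally bordant, rel boundary, to an h-cobordism inducing $I$ if and only if $b(W,I)=0$.
\end{thm}

If $H_q(B)$ is free, then $\LL(A,v)=0$ and we recover Nagy's theorem. The conjecture also holds in the following new cases.

\begin{thm}\label{thm:positive}
Let $f_0$ and $f_1$ be normally bordant normal $(q{-}1)$-smoothings with isomorphic reduced Q-forms. Suppose that $v$ vanishes on the elements of order $2$ in $A$, and that either

a) $\Tor A$ is cyclic, or

b) the $2$-primary part of $\Tor A$ is cyclic, and the intersection form on $\Ker(H_q(M_0;\Q)\to H_q(B;\Q))$, taken modulo its radical, is indefinite of rank at least $3$.

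\noindent Then every normal bordism between $f_0$ and $f_1$ is normally bordant, rel boundary, to an h-cobordism.
\end{thm}

For example, if $H_q(B)$ is finite of odd order, then the conjecture holds for all indefinite intersection forms of rank at least $3$. In general it fails, and the manifolds need not even be homotopy equivalent.

\begin{thm}\label{thm:counter}
Let $q\geq4$ be even and let $G$ be a finitely generated abelian group. There are a pair $(B,\xi)$ with $H_q(B)\cong G$, $H_{q-1}(B)=0$ and $v_q(\xi)=0$, and a family of $|\Lambda^2(\Tor G)|$ closed simply-connected $2q$-manifolds with normal $(q{-}1)$-type $(B,\xi)$, such that

a) they admit normally bordant normal $(q{-}1)$-smoothings with isomorphic Q-forms, and

b) no two of them are homotopy equivalent.
\end{thm}

So the freeness hypothesis cannot be dropped from either Theorem 1.1 or Theorem 1.2 of \cite{N1}. Together with Theorem \ref{thm:positive} a) this gives a sharp criterion. For $q\geq 4$, \emph{the Q-form conjecture holds for all $(B,\xi)$ with $H_q(B)\cong G$ and $v_q(\xi)=0$ if and only if $\Tor G$ is cyclic.}

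Finally we consider the \emph{stable smoothing set} $\Sst(M,f)$ of \cite{N1}. Its elements are the normal $(q{-}1)$-smoothings that are bordant to $f$ and have the same Euler characteristic, up to h-cobordism over $(B,\xi)$. Let $\Sst(\bar E(M,f))$ be the set of isomorphism classes of forms that become isomorphic to $\bar E(M,f)$ when the same number of hyperbolic planes is added to both. We will define homomorphisms $b:\Omega_{2q+1}(B,\xi)\to\LL(A,v)$, given by the linking form, and $b_E:\Aut(E)\to\LL(A,v)$, given by an explicit formula.

\begin{thm}\label{thm:sss}
Let $q\geq4$ be even and $f:M\to B$ a normal $(q{-}1)$-smoothing. Taking reduced Q-forms defines a surjection $\Sst(M,f)\to\Sst(\bar E(M,f))$, and its fibre over $E$ is in bijection with
\[
\LL(A,v)\,\big/\,\bigl(b(\Omega_{2q+1}(B,\xi))+b_E(\Aut(E))\bigr).
\]
\end{thm}

This extends \cite[Theorem 1.11 a)]{N1}, where the fibres are determined for free $H_q(B)$. It also shows that the families in Theorem \ref{thm:counter} are as large as possible.

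\subsection{Background}

For odd $q$, stably diffeomorphic simply-connected $2q$-manifolds with equal Euler characteristic are diffeomorphic \cite[Theorem D]{K}. In dimension $4$, Wall \cite{W64} showed that the intersection form determines a simply-connected manifold up to h-cobordism, so Theorem \ref{thm:counter} covers all even $q$ for which such examples can exist. For non-trivial fundamental groups, Kreck and Schafer \cite{KS} showed that stably diffeomorphic manifolds need not be classified by their intersection forms. We do not treat non-trivial fundamental groups here.

The closest earlier results are \cite{N1} and its sequel \cite{N2}, which both assume that $H_q(B)$ is free. Under this assumption \cite{N2} determines which isomorphisms of unreduced Q-forms are induced by h-cobordisms. We keep track of the induced map only modulo torsion.

Crowley and Sixt \cite{CS} described Kreck's obstruction monoids by means of isomorphisms between the algebraic boundaries of the surgery kernels, and deduced cancellation theorems, including one for certain indefinite kernels. Our obstruction is similar in spirit, but it is defined directly from the cohomology of $W$ and takes values in a group that depends only on $(A,v)$.

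\subsection{Outline of the proofs}

We use neither Kreck's nor Nagy's obstruction monoids. Let $H=H_q(M_0)/\Tor$. We try to lift the map $H_q(W)\to A$ to $H$, extending the identity on $M_0$ and $I^{-1}$ on $M_1$. If $b(W,I)=0$, then the obstruction to this is Poincar\'e dual to a link of $q$-spheres which are nullhomotopic in $B$, and surgery on a suitably chosen link produces the lift. Once the lift exists, the method of Kervaire and Milnor \cite[\S5]{KM} yields an h-cobordism.

For the counterexamples we choose $B$ so that all the relevant cup products vanish. Then $b(W,I)$ is a difference of homotopy invariants of the two ends, which are defined using a null-homology in the manner of Kreck and Stolz \cite{KSt}. Lattices without non-trivial isometries, whose existence is due to Bannai \cite{Ba}, remove the dependence on $I$.

Section \ref{s:alg} contains the algebra and Section \ref{s:nm} the geometric preliminaries. The obstruction is defined in Section \ref{s:obs}. Theorems \ref{thm:main} and \ref{thm:positive} are proved in Section \ref{s:main}, Theorem \ref{thm:sss} in Section \ref{s:sss} and Theorem \ref{thm:counter} in Section \ref{s:counter}. Manifolds are smooth, compact and oriented, and coefficients are integral unless indicated.

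\section{Extended quadratic forms and linking pairings}\label{s:alg}

Fix a finitely generated abelian group $A$ and an element $v\in A^\vee$ with $2v=0$.

\subsection{The group $\LL(A,v)$}

\begin{defin}
Let $\LL(A,v)$ be the group of bilinear maps $t:A^\vee\times A^\vee\to\Q/\Z$ that factor through the restriction $A^\vee\to(\Tor A)^\vee$ in each variable and satisfy $t(x,x)=t(x,v)$ for all $x$.
\end{defin}

Since $t(x,x)$ is additive in $x$, every such $t$ is skew-symmetric.

Write $\Tor A=\bigoplus_i\langle a_i\rangle$, where $a_i$ has prime power order $n_i$. We may assume that $v(a_i)=0$ for $i>1$: among the generators on which $v$ is non-zero, let $a_1$ have the least order, and add it to the others. Choose $\chi_i\in A^\vee$ with $\chi_i(a_j)=\delta_{ij}/n_i$, and put $t_{ij}=t(\chi_i,\chi_j)$. Note that $\epsilon=1$ exactly when $n_1=2$ and $v(a_1)\neq0$.

\begin{lem}\label{lem:L}
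The coordinates $t_{ij}$ for $i<j$, together with $t_{11}$, define an isomorphism
\[
\LL(A,v)\cong\bigoplus_{i<j}\Z/\gcd(n_i,n_j)\oplus(\Z/2)^\epsilon\cong\Lambda^2(\Tor A)\oplus(\Z/2)^\epsilon .
\]
\end{lem}

\begin{proof}
For a skew-symmetric $t$, both $t(x,x)$ and $t(x,v)$ are additive in $x$, so the defining condition need only be checked for $x=\chi_i$. If $v$ vanishes on $\Tor A$, it says that $t_{ii}=0$. Otherwise $v=\frac{n_1}{2}\chi_1$ on $\Tor A$, and it says that $t_{ii}=\frac{n_1}2t_{i1}$. For $i>1$ this prescribes a value of $t_{ii}$, which is killed by $2$ and by $n_i$, as it must be. For $i=1$, since $2t_{11}=0$, it forces $t_{11}=0$ if $n_1\geq4$ and imposes no condition if $n_1=2$.
\end{proof}

Suppose that $i\neq j$ and $n_i\mid n_j$. Put $n=n_i$, and name the two elements $a_i$ and $(n_j/n_i)a_j$ as $a'$ and $a''$ in such a way that $v(a')=0$. Both have order $n$. Define
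\begin{equation}\label{eq:omega}
\omega_{ij}(x,y)=n\bigl(x(a')y(a'')-x(a'')y(a')\bigr)\in\Q/\Z,
\end{equation}
where the products are formed using any rational representatives. This pairing is alternating, its $(i,j)$ and $(j,i)$ coordinates have order $n$, and its other coordinates vanish. By Lemma \ref{lem:L}, the pairings $4\omega_{ij}$ generate $4\LL(A,v)$.

\subsection{Automorphisms}

A \emph{form over $(A,v)$} is a triple $E=(H,\lambda,\mu)$, where $(H,\lambda)$ is a unimodular symmetric lattice and $\mu:H\to A$ is a surjection with $v\mu(z)\equiv\frac12\lambda(z,z)$ mod $\Z$. Isomorphisms are isometries commuting with $\mu$. We write $\HH$ for the hyperbolic plane with $\mu=0$, with its standard basis $e,e'$.

A \emph{lift} of $x\in A^\vee$ is a vector $\tilde x\in H_\Q=H\otimes\Q$ such that $\lambda(\tilde x,z)\equiv x(\mu z)$ mod $\Z$ for all $z\in H$. Lifts exist and are unique modulo $H$.

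\begin{defin}
For $\phi\in\Aut(E)$ let $b_E(\phi)(x,y)=\lambda(\tilde x-\phi\tilde x,\tilde y)\in\Q/\Z$.
\end{defin}

\begin{lem}
This defines a homomorphism $b_E:\Aut(E)\to\LL(A,v)$.
\end{lem}

\begin{proof}
The vector $\phi\tilde x$ is also a lift of $x$. So $z=\tilde x-\phi\tilde x$ lies in $H$, and $b_E(\phi)(x,y)=y(\mu z)$. Since $\mu\phi=\mu$, this is independent of the lifts. Additivity follows from $\tilde x-\phi\phi'\tilde x=(\tilde x-\phi'\tilde x)+(\phi'\tilde x-\phi\phi'\tilde x)$. We have $\lambda(z,z)=2\lambda(z,\tilde x)$, so $b_E(\phi)(x,x)=v(\mu z)=b_E(\phi)(x,v)$, and in particular $b_E(\phi)$ is skew-symmetric. If $x$ vanishes on $\Tor A$, then it is the reduction of a homomorphism $A\to\Q$, which provides a $\phi$-invariant lift. Hence $b_E(\phi)(x,\cdot)=0$.
\end{proof}

The next proposition uses Eichler's transvections. It corresponds to Kreck's theorem \cite[Corollary 4]{K} that cancellation holds in the presence of one copy of $S^q\times S^q$.

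\begin{prop}\label{prop:onto}
For every form $E$ over $(A,v)$ the map $b_{E\oplus\HH}$ is surjective.
\end{prop}

\begin{proof}
Take $n,a',a''$ as in \eqref{eq:omega}, and $z',z''\in H$ with $\mu z'=a'$ and $\mu z''=a''$. Since $v(a')=0$, the number $\lambda(z',z')$ is even. The vectors
\[
u=z'+e-\tfrac12\lambda(z',z')e',\qquad w=z''-\lambda(z',z'')e'
\]
satisfy $\lambda(u,u)=\lambda(u,w)=0$. The number $c=\frac n2\lambda(w,w)$ is an integer, because $v(a'')=0$ if $n$ is odd. So
\[
\phi(z)=z+n\lambda(u,z)w-n\lambda(w,z)u-nc\,\lambda(u,z)u
\]
is an isometry of $H\oplus\HH$, and it preserves $\mu$. We have
\[
b_{E\oplus\HH}(\phi)(x,y)=-\omega_{ij}(x,y)+nc\,\lambda(u,\tilde x)\lambda(u,\tilde y).
\]
The last term has no off-diagonal coordinates, because $a'$ is a multiple of a single generator.

If $\epsilon=1$, choose $z'\in H$ with $\mu z'=a_1$, and let $u=z'+e+\frac12(1-\lambda(z',z'))e'$. Then $\lambda(u,u)=1$, and the reflection $z\mapsto z-2\lambda(u,z)u$ preserves $\mu$. Its invariant $2\lambda(u,\tilde x)\lambda(u,\tilde y)$ has $t_{11}=\frac12$ and no off-diagonal coordinates. By Lemma \ref{lem:L} these elements generate $\LL(A,v)$.
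\end{proof}

\subsection{Indefinite forms}

We use the strong approximation theorem of Eichler and Kneser \cite[104:4]{OM}. Let $V$ be a nondegenerate indefinite rational quadratic space of dimension at least $3$, with a lattice $L$ spanning it, and let $T$ be a finite set of primes. For each $\ell\in T$ let a rotation of $V\otimes\Q_\ell$ with trivial spinor norm be given. Then there is a rotation of $V$ that approximates these to any prescribed accuracy and preserves $L\otimes\Z_\ell$ for all $\ell\notin T$.

\begin{prop}\label{prop:indef}
Let $H'=\mu^{-1}(\Tor A)$. If $H'_\Q$ modulo its radical is indefinite of rank at least $3$, then $b_E(\Aut(E))$ contains $4\LL(A,v)$.
\end{prop}

\begin{proof}
Take $n,a',a''$ as in \eqref{eq:omega}, with $n$ a power of the prime $p$. It suffices to realise $-4\omega_{ij}$. The pairs $(u,w)$ with $\mu u=a'$ and $\mu w=a''$ form a coset of a subgroup of finite index in $H'\times H'$. The Gram determinant is a non-zero polynomial, so it does not vanish on this coset. Choose such a pair spanning a nondegenerate plane, and a complement $V$ of the radical of $H'_\Q$ containing this plane. We extend isometries of $V$ by the identity on $V^\perp\leq H_\Q$.

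Write $H_\ell=H\otimes\Z_\ell$. The map $\sigma(z)=n\lambda(u,z)w-n\lambda(w,z)u$ is skew-adjoint, has image in $V$, and sends $H$ into $pH\cap\Ker\mu$. So the Cayley transform $\kappa=(1+\sigma)(1-\sigma)^{-1}$ is a rotation of $V\otimes\Q_p$ preserving $H_p$. Its square has trivial spinor norm, and
\begin{equation}\label{eq:cayley}
\kappa^2=1+4\sigma(1-\sigma)^{-2}=1+4\sigma+\sigma\tau\sigma\qquad\text{for some }\tau\in\End(H_p).
\end{equation}
Let $m=|\Tor A|$. Let $T$ consist of the primes dividing $m$ or the index of $(V\cap H)\oplus(V^\perp\cap H)$ in $H$. Strong approximation gives a rotation $\phi$ of $V$ such that $\phi-\kappa^2\in m^2\End(H_p)$, $\phi-1\in m^2\End(H_\ell)$ for $\ell\in T\setminus\{p\}$, and $\phi(H_\ell)=H_\ell$ for $\ell\notin T$. Then $\phi(H)=H$.

For $z\in H$ we have $\phi z-z\in V\cap H\leq H'$, so $\mu(\phi z-z)$ is torsion. By \eqref{eq:cayley} and the congruences, it is divisible by $m^2$ in $A\otimes\Z_\ell$ for each $\ell\mid m$. Hence it is zero, and $\phi\in\Aut(E)$.

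To compute $b_E(\phi)$ we may assume that $mx=my=0$, so that $\tilde x,\tilde y\in\frac1mH$. Then $\lambda(\phi\tilde x-\tilde x,\tilde y)\in\Z_\ell$ for all $\ell\neq p$. Since $\sigma\tilde x,\sigma\tilde y\in H$, we have $\lambda(\sigma\tau\sigma\tilde x,\tilde y)=-\lambda(\tau\sigma\tilde x,\sigma\tilde y)\in\Z_p$. Therefore $\lambda(\phi\tilde x-\tilde x,\tilde y)\equiv4\lambda(\sigma\tilde x,\tilde y)$ mod $\Z_p$. Finally, $\lambda(\sigma\tilde x,\tilde y)$ lies in $\frac1n\Z$ and represents $\omega_{ij}(x,y)$. So $b_E(\phi)=-4\omega_{ij}$.
\end{proof}

\section{Normal maps and reduced Q-forms}\label{s:nm}

We use the terminology of \cite{K,N1}. A \emph{normal map} is a map to $B$ covered by a map from the stable normal bundle to $\xi$. It is a \emph{normal $(q{-}1)$-smoothing} if it is $q$-connected; for closed $2q$-manifolds we shorten this to \emph{smoothing}. If moreover $\pi_i(B)\to\pi_i(BO)$ is injective for $i=q$ and bijective for $i>q$, then $(B,\xi)$ is the \emph{normal $(q{-}1)$-type} of the manifold. A normal bordism from $M_0$ to $M_1$ has $\partial W=M_0\sqcup-M_1$.

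We need three standard facts; see \cite[Lemmas 1, 2 and Proposition 4]{K} and \cite[Theorems 1.1 and 5.2]{Wall}. The statements about homology classes use the relative Hurewicz theorem.

\begin{itemize}
\item[(S1)] A normal bordism between smoothings is normally bordant, rel boundary, to a $q$-connected one.
\item[(S2)] Let $F:W^{2q+1}\to B$ be a $q$-connected normal map. Every class in $\Ker(F_*:H_q(W)\to H_q(B))$ is represented by a sphere that is nullhomotopic in $B$. Every embedded $q$-sphere in $\interior W$ that is nullhomotopic in $B$ has a framing along which normal surgery is possible, and the result is again $q$-connected.
\item[(S3)] Let $q\geq4$ and let $g:N\to B$ be a smoothing. Classes $z_1,\dots,z_k\in\Ker(g_*:H_q(N)\to H_q(B))$ with all $\lambda(z_i,z_j)=0$ are represented by disjoint framed spheres along which normal surgery is possible.
\end{itemize}

Let $v_q(\xi)\in H^q(B;\Z/2)$ be the characteristic class whose pullback under any normal map is the Wu class of the source. We regard it as a homomorphism $v:H_q(B)\to\frac12\Z/\Z$.

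\begin{lem}\label{lem:A}
Let $f:M\to B$ be a smoothing. The subgroup $S=f_*(\Tor H_q(M))$ depends only on $f_*[M]\in H_{2q}(B)$. Moreover $v(S)=0$, and $\bar E(M,f)$ is a form over $(A,v)$, where $A=H_q(B)/S$.
\end{lem}

\begin{proof}
Since $f$ is an isomorphism on $H_{q-1}$, the universal coefficient theorem gives $\Tor H^q(M)=f^*\Tor H^q(B)$. By Poincar\'e duality $S=\Tor H^q(B)\cap f_*[M]$. The rest follows from the surjectivity of $f_*$ and the Wu formula $v(f_*z)\equiv\frac12\lambda(z,z)$.
\end{proof}

For $\bar E(M,f)=(H,\lambda,\mu)$ we identify $H^q(M;\Q)$ with $H_\Q$, so that the cup product pairing becomes $\lambda$. Since $H^q(-;\Q/\Z)=\Hom(H_q(-),\Q/\Z)$, we can regard $A^\vee$ as a subgroup of $H^q(B;\Q/\Z)$. A lift of $x\in A^\vee$ is then a rational class on $M$ that reduces to $f^*x$.

\begin{lem}\label{lem:split}
Let $q\geq4$, and let $g:N\to B$ be a smoothing with a splitting $\bar E(N,g)=E'\oplus\HH^k$. There is a normal bordism $V$ from $g$ to a smoothing $g':N'\to B$ with $\bar E(N',g')=E'$, with the following property. Every lift $\tilde x\in E'_\Q$ of an element $x\in A^\vee$ extends to a class in $H^q(V;\Q)$ that reduces to $x$ and restricts to $\tilde x$ on both ends.
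\end{lem}

\begin{proof}
After adding torsion classes, we can represent the standard basis $e_i,e_i'$ of $\HH^k$ by classes $z_i,z_i'\in\Ker g_*$. Let $V$ be the trace of the surgeries on the $z_i$ given by (S3), and let $N^\circ$ be the complement of the open tubes. The $z_i'$ are dual to the $z_i$, so $H_j(N^\circ)\cong H_j(N)$ for $j<q$, and $H_q(N^\circ)=\langle z_i\rangle^\perp$. Hence $N'$ is simply-connected, has the same homology as $N$ below degree $q$, and
\[
H_q(N')=\langle z_i\rangle^\perp/\langle z_i\rangle,\qquad H_q(V)=H_q(N)/\langle z_i\rangle .
\]
Since $g_*z_i'=0$, the map $g'_*$ is onto $H_q(B)$. So $g'$ is a smoothing with reduced Q-form $E'$. The homomorphism $\lambda(\tilde x,\cdot)$ vanishes on the $z_i$, so it descends to $H_q(V)$.
\end{proof}

\section{The linking obstruction $b(W,I)$}\label{s:obs}

\subsection{A secondary pairing}

For a pair of spaces $(Z,N)$, let $\Xi(Z,N)$ be the group of pairs $\hat x=(x,\tilde x)$, where $x\in H^q(Z;\Q/\Z)$ and $\tilde x\in H^q(N;\Q)$ reduces to $x|_N$. A \emph{representative} of $\hat x$ is a singular cochain $X\in C^q(Z;\Q)$ such that $X$ mod $\Z$ is a cocycle representing $x$, and $X|_N$ is a cocycle representing $\tilde x$.

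Representatives exist. Indeed, let $X'$ be a rational cochain reducing to a cocycle for $x$, and let $X''$ be a cocycle for $\tilde x$. Then $X''-X'|_N=e+\delta h$ with $e$ integral and $h$ rational. Extend $e$ and $h$ to $Z$ by zero, and take $X=X'+e+\delta h$.

The cocycle $\delta X$ is integral and vanishes on $N$, so it defines a class in $H^{q+1}(Z,N)$.

\begin{defin}
For $w\in H_{2q+1}(Z,N)$ let $\psi_w(\hat x,\hat y)=\langle[\delta X]\cup y,w\rangle\in\Q/\Z$.
\end{defin}

\begin{lem}\label{lem:psi}
The pairing $\psi_w$ is well-defined and bilinear, and has the following properties.

a) It is additive in $w$ and natural for maps of pairs.

b) If $z\in H^q(N;\Q)$ is an integral class, then $\psi_w((0,z),\hat y)=\langle z\cup\tilde y,\partial w\rangle$.

c) If $\hat x$ comes from $H^q(Z;\Q)$, then $\psi_w(\hat x,\hat y)=0$ and $\psi_w(\hat y,\hat x)=\langle\tilde y\cup\tilde x,\partial w\rangle$.

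d) If $w$ comes from $H_{2q+1}(Z)$, then $\psi_w(\hat x,\hat y)=\langle\beta x\cup y,w\rangle$, where $\beta:H^q(Z;\Q/\Z)\to H^{q+1}(Z)$ is the Bockstein.
\end{lem}

\begin{proof}
If $e$ is an integral cochain whose restriction to $N$ is a cocycle, then $\langle[\delta e]\cup y,w\rangle\equiv\langle[e|_N]\cup\tilde y,\partial w\rangle$. Two representatives of $\hat x$ differ by a coboundary and such an $e$ with $e|_N$ rationally exact. So $\psi_w$ is well-defined, and the same formula gives b). In c) we can take $X$ to be a cocycle, and then $\delta Y\cup X=\delta(Y\cup X)$. Parts a) and d) are immediate.
\end{proof}

By a), the pairing is additive under gluing. Precisely, if a manifold $W$ is cut along a closed hypersurface $N$ into $W_1$ and $W_2$, and $\tilde x,\tilde y$ are also chosen on $N$, then $\psi_{[W]}=\psi_{[W_1]}+\psi_{[W_2]}$. This is because $[W]$ maps to $[W_1]+[W_2]$ in $H_{2q+1}(W,\partial W\sqcup N)$.

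\subsection{Definition and properties}

Let $F:W\to B$ be a normal bordism between smoothings $f_0$ and $f_1$, and let $I:E_0\to E_1$ be an isomorphism between their reduced Q-forms. For $x\in A^\vee$ choose a lift $\tilde x$ in $E_0$. Then $I\tilde x$ is a lift in $E_1$, so $\hat x=(F^*x,(\tilde x,I\tilde x))$ lies in $\Xi(W,\partial W)$. Since $I$ is an isometry,
\begin{equation}\label{eq:cancel}
\langle(z,Iz)\cup(z',Iz'),[\partial W]\rangle=0\qquad\text{for all }z,z'\in H^q(M_0;\Q).
\end{equation}

\begin{defin}
The \emph{linking obstruction} is the pairing $b(W,I)(x,y)=\psi_{[W]}(\hat x,\hat y)$. For a closed $(2q{+}1)$-manifold $Y$ with a normal map to $B$, let $b(Y)(x,y)=\langle\beta x\cup y,[Y]\rangle$.
\end{defin}

By Lemma \ref{lem:psi} b) and \eqref{eq:cancel}, $b(W,I)$ does not depend on the lifts. The pairing $b(Y)$ depends only on the bordism class of $Y$. The following calculation is the relative version of the classical formula for the diagonal of a skew-symmetric linking form.

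\begin{prop}
We have $b(W,I)\in\LL(A,v)$.
\end{prop}

\begin{proof}
If $x$ vanishes on $\Tor A$, then it is the reduction of a homomorphism $A\to\Q$, and we may take $\hat x$ to come from $H^q(W;\Q)$. By Lemma \ref{lem:psi} c) and \eqref{eq:cancel}, $x$ pairs trivially on both sides.

Now let $x$ be arbitrary, let $X$ represent $\hat x$, and fix a relative cycle representing $[W]$. By \eqref{eq:cancel},
\[
\langle\delta X\cup X+X\cup\delta X,[W]\rangle=\langle X\cup X,[\partial W]\rangle=0\in\Q .
\]
Steenrod's coboundary formula \cite{St} gives
\[
\delta X\cup X-X\cup\delta X=\pm\,\delta X\cup_1\delta X\pm\delta(\delta X\cup_1X),
\]
and $\delta X\cup_1X$ vanishes on $\partial W$. Therefore $2\langle\delta X\cup X,[W]\rangle$ is an integer. Modulo $2$ it equals $\langle Sq^q[\delta X],[W]\rangle=\langle[\delta X]\cup v_q(W),[W]\rangle$. Dividing by $2$ gives $b(W,I)(x,x)=b(W,I)(x,v)$.
\end{proof}

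\begin{prop}\label{prop:props}
a) For composable bordisms, $b(W\cup W',I'I)=b(W,I)+b(W',I')$. For the reversed bordism, $b(-W,I^{-1})=-b(W,I)$.

b) For closed $Y$ we have $b(W\sqcup Y,I)=b(W,I)+b(Y)$, so $b(Y)\in\LL(A,v)$. If $W$ and $W'$ have the same ends, then $b(W,I)-b(W',I)=b(W\cup-W')$. In particular $b(W,I)$ is invariant under normal bordism rel boundary.

c) If $W$ is an h-cobordism inducing $I$, then $b(W,I)=0$.

d) For $\phi\in\Aut(E_0)$ we have $b(M_0\times[0,1],\phi)=b_{E_0}(\phi)$ and $b(W,I\phi)=b(W,I)+b_{E_0}(\phi)$.
\end{prop}

\begin{proof}
Parts a) and b) follow from additivity and Lemma \ref{lem:psi} d). In c), $\hat x$ comes from $H^q(W;\Q)$. For d), write $(\tilde x,\phi\tilde x)=(\tilde x,\tilde x)+(0,\phi\tilde x-\tilde x)$. By Lemma \ref{lem:psi} c) the first summand contributes $0$. By Lemma \ref{lem:psi} b) the second contributes $\lambda(\tilde x-\phi\tilde x,\phi\tilde y)=b_{E_0}(\phi)(x,y)$. The last formula follows from a).
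\end{proof}

\section{Proof of the main theorem}\label{s:main}

We keep the setting of Section \ref{s:obs} and write $E_0=(H,\lambda,\mu)$. Let $\pi:H_q(\partial W)\to H$ be the quotient map on $H_q(M_0)$, and the quotient map followed by $I^{-1}$ on $H_q(M_1)$. Let $\bar F:H_q(W)\to A$ be induced by $F$. Then $\mu\pi$ is the restriction of $\bar F$ to $\partial W$.

\begin{defin}
A \emph{retraction} is a homomorphism $\rho:H_q(W)\to H$ that restricts to $\pi$ on $H_q(\partial W)$ and satisfies $\mu\rho=\bar F$.
\end{defin}

Suppose that we do surgery on disjoint tubes $U_j\cong S^q\times D^{q+1}$ in $\interior W$. We write $W^\circ$ for the complement of their interiors and $W'$ for the result. The longitudes $l_j=S^q\times\{*\}$ and meridians $m_j=\{*\}\times S^q$ lie in $\partial W^\circ$, and
\begin{equation}\label{eq:surg}
H_q(W)=H_q(W^\circ)/\langle m_j\rangle,\qquad H_q(W')=H_q(W^\circ)/\langle l_j\rangle .
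\end{equation}
The same formulas hold for homology relative to $M_0$.

\subsection{Constructing a retraction}

\begin{prop}\label{prop:retr}
If $F$ is $q$-connected and $b(W,I)=0$, then $F$ is normally bordant, rel boundary, to a $q$-connected normal bordism that has a retraction.
\end{prop}

\begin{proof}
Let $r_1,\dots,r_k$ be a basis of $R=\Ker\mu$. Choose homomorphisms $\eta_j:H\to\Q$ with $\eta_j(r_i)=\delta_{ij}$. Each $\eta_j$ induces an element $x_j\in A^\vee$.

\emph{Step 1: a cochain lift.} We find $c\in C^q(W;H)$ such that
\begin{itemize}
\item[(i)] $\mu c$ is a cocycle inducing $\bar F$ on homology, and
\item[(ii)] $c|_{\partial W}$ is a cocycle inducing $\pi$ on homology.
\end{itemize}
Choose cocycles $\bar c\in C^q(W;A)$ and $c_0\in C^q(\partial W;H)$ inducing $\bar F$ and $\pi$. The cochain $\bar c|_{\partial W}-\mu c_0$ vanishes on cycles, so it factors through the group of $(q{-}1)$-boundaries, which is free. Hence it lifts along $\mu$ to a cochain vanishing on cycles. After adding this lift to $c_0$ we have $\mu c_0=\bar c|_{\partial W}$. Now extend $c_0$, one simplex at a time, to a lift $c$ of $\bar c$.

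Put $X_j=\eta_j\circ c$. This cochain represents an element $\hat x_j$ as in the definition of $b(W,I)$. The cocycle $\delta c$ takes values in $R$, so $\delta c=\sum_j(\delta X_j)\,r_j$.

Let $e$ be an integral $q$-cochain whose restriction to $\partial W$ is a cocycle representing a torsion class. Replacing $c$ by $c+e\,r_j$ preserves (i) and (ii), adds $e$ to $X_j$, and leaves the other $X_i$ unchanged. We call this \emph{adjusting $X_j$}.

\emph{Step 2: the dual classes.} Let $\alpha_j\in H_q(W)$ be Poincar\'e dual to $[\delta X_j]\in H^{q+1}(W,\partial W)$. For every $y\in A^\vee$ we have $y(\bar F\alpha_j)=b(W,I)(x_j,y)=0$. So $F_*\alpha_j$ lies in $S=f_{0*}(\Tor H_q(M_0))$. Adjusting $X_j$ by $e$ changes $\alpha_j$, up to sign, by the image of the Poincar\'e dual of $[e|_{\partial W}]$. This dual can be any torsion class of $M_0$. So we may assume that $F_*\alpha_j=0$ for all $j$.

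\emph{Step 3: the link.} By induction on $j$, we choose disjoint tubes $U_j$ suitable for normal surgery and adjust the $X_j$ so that
\begin{equation}\label{eq:link}
\delta X_j=0\text{ on }W\setminus\interior U_j,\qquad X_j(m_j)=1,\qquad X_i(l_j)=0\text{ for }i<j.
\end{equation}
Note that the first condition gives $X_j(m_i)=0$ for $i\neq j$, because $m_i$ bounds a disc in $U_i$.

Suppose that this has been done for all indices less than $j$. By (S2) and general position, $\alpha_j$ is represented by a sphere that is nullhomotopic in $B$ and misses $U_1,\dots,U_{j-1}$. For $i<j$ the value of $X_i$ on this sphere is an integer, since it reduces to $x_i(\bar F\alpha_j)=0$. By adding multiples of the meridians $m_i$ we make all these values zero, without changing the homotopy class of the sphere in $W$. Approximate the sphere by an embedding, and let $U_j$ be a thin tube around it, framed as in (S2).

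The class $[\delta X_j]$ is dual to the core of $U_j$, so it is the image of a generator of $H^{q+1}(W,W\setminus\interior U_j)$. Hence, after adjusting $X_j$ by a cochain vanishing on $\partial W$, the cocycle $\delta X_j$ vanishes on $W\setminus\interior U_j$ and represents this generator. Then $X_j(m_j)=1$ for a suitable orientation of $m_j$. The earlier $X_i$ are unchanged, so \eqref{eq:link} holds.

\emph{Step 4: the surgery.} Now $c$ is a cocycle on $W^\circ$. It induces a homomorphism $\rho:H_q(W^\circ)\to H$ that restricts to $\pi$ and satisfies $\mu\rho=\bar F$. Since $\bar F(l_j)=0$, we have $\rho(l_j)\in R$, and so $\rho(l_j)=\sum_iX_i(l_j)\,r_i$.

Orient $l_j$ so that $l_j\cdot m_j=1$ in $\partial W^\circ$. The class $[X_i]\cup[X_j]\in H^{2q}(W^\circ;\Q)$ vanishes on $[\partial W^\circ]$. By \eqref{eq:cancel} the contribution of $\partial W$ is zero, and therefore
\[
0=\sum_{a=1}^k\bigl(X_i(l_a)X_j(m_a)+X_i(m_a)X_j(l_a)\bigr)=X_i(l_j)+X_j(l_i).
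\]
So the matrix $(X_i(l_j))$ is skew-symmetric. By \eqref{eq:link} it is zero, that is, $\rho(l_j)=0$ for all $j$. By \eqref{eq:surg}, $\rho$ descends to a retraction on $W'$.
\end{proof}

\subsection{From a retraction to an h-cobordism}

The following argument adapts \cite[\S5]{KM}.

\begin{prop}\label{prop:km}
If $F$ is $q$-connected and has a retraction $\rho$, then it is normally bordant, rel boundary, to an h-cobordism inducing $I$.
\end{prop}

\begin{proof}
The inclusions $M_i\to W$ induce isomorphisms on homology below degree $q$. So $H_j(W,M_i)=0$ for $j<q$, and $G_i=H_q(W,M_i)$ is the cokernel of $H_q(M_i)\to H_q(W)$. Let $K=\Ker\rho\cap\Ker F_*\leq H_q(W)$.

We claim that $K\to G_i$ is surjective with finite kernel. Given $z\in H_q(W)$, subtract a class from $M_i$ to make $\rho z=0$. Then $F_*z\in S$, so we can subtract a torsion class from $M_i$ to make $F_*z=0$ as well. The kernel is finite because the classes in $H_q(M_i)$ killed by $\pi$ are torsion. In particular,
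\begin{equation}\label{eq:K}
G_0/\Tor\cong K/\Tor\cong G_1/\Tor .
\end{equation}

By (S2) we can do surgery on any $\alpha\in K$. The pullback of $\rho$ to $H_q(W^\circ)$ kills $l$, so the result again has a retraction. Put $G^\circ=H_q(W^\circ,M_0)$. Then $G_0=G^\circ/\langle m\rangle$, and the surgery replaces $G_0$ by $G_0'=G^\circ/\langle l\rangle$. There is an exact sequence
\[
H_{q+1}(W,M_0)\longrightarrow H_{q+1}(W,W^\circ)\cong\Z\xrightarrow{\ 1\mapsto m\ }G^\circ .
\]
Under the duality $H_{q+1}(W,M_0)\cong H^q(W,M_1)\cong\Hom(G_1,\Z)$, the first map is evaluation on $\alpha$, up to sign. If $G_0\neq0$, we choose $\alpha$ as follows.

\emph{Case 1: $G_0$ is infinite.} Take $\alpha$ primitive in $K/\Tor$. By \eqref{eq:K} the first map above is onto, so $m=0$ in $G^\circ$ and $G_0'=G_0/\langle\alpha\rangle$. By \eqref{eq:K} again, the rank drops by one and the torsion is unchanged.

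\emph{Case 2: $G_0$ is finite.} Take $\alpha\in K$ with non-zero image in $G_0$. It is a torsion class, so $m$ has infinite order in $G^\circ$, and $\Tor G^\circ$ injects into $G_0$. Moreover, $al+a'm=0$ in $H_q(W^\circ)$ for some integers $a\neq0$ and $a'$. A class of $\partial W^\circ$ that bounds in $W^\circ$ has self-intersection zero, so $2aa'=0$ and $a'=0$. Thus $l$ is a non-zero torsion element of $G^\circ$, and
\[
|\Tor G_0'|<|\Tor G^\circ|\leq|G_0| .
\]

In both cases the pair $(|\Tor G_0|,\rk G_0)$ decreases lexicographically. So after finitely many surgeries $G_0=0$. Then $G_1$ is finite, so $H^j(W,M_1)=0$ for $j\leq q$. By duality $H_*(W,M_0)=0$, and hence also $H_*(W,M_1)=0$. All three manifolds are simply-connected, so $W$ is an h-cobordism. If $z_i\in H_q(M_i)$ have the same image in $H_q(W)$, then applying $\rho$ gives $\pi z_0=\pi z_1$. So $W$ induces $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
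The condition is necessary by Proposition \ref{prop:props} b) and c). Conversely, suppose that $b(W,I)=0$. By (S1) and bordism invariance we may assume that $F$ is $q$-connected. Now apply Propositions \ref{prop:retr} and \ref{prop:km}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
In case a), $\LL(A,v)=0$ by Lemma \ref{lem:L}. In case b), $\LL(A,v)$ has odd order, so $b_{E_0}$ is surjective by Proposition \ref{prop:indef}. In either case, by Proposition \ref{prop:props} d), there is a $\phi\in\Aut(E_0)$ with $b(W,I\phi)=0$. Apply Theorem \ref{thm:main} to $I\phi$.
\end{proof}

\section{The stable smoothing set}\label{s:sss}

First we show that all values of the obstruction occur.

\begin{prop}\label{prop:real}
Let $q\geq4$, let $f:M\to B$ be a smoothing, and let $t\in\LL(A,v)$. There are a smoothing $f':M'\to B$, a normal bordism $W$ from $f$ to $f'$ and an isomorphism $I:\bar E(M,f)\to\bar E(M',f')$ such that $b(W,I)=t$.
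\end{prop}

\begin{proof}
Let $E=\bar E(M,f)$, and let $V_0$ be the trace of a trivial surgery from $M$ to $N=M\#(S^q\times S^q)$. The reduced Q-form of $N$ is $E\oplus\HH$. By Proposition \ref{prop:onto} it has an automorphism $\phi$ with $b_{E\oplus\HH}(\phi)=t$. Apply Lemma \ref{lem:split} to the splitting $\phi(E)\oplus\phi(\HH)$. We obtain a normal bordism $V$ from $N$ to a smoothing $M'$ with reduced Q-form $\phi(E)$. Let
\[
W=V_0\cup(N\times[0,1])\cup V,\qquad I=\phi|_E .
\]
Given a lift $\tilde x\in E_\Q$, use $\tilde x$ on $M$ and $N\times\{0\}$, and $\phi\tilde x$ on $N\times\{1\}$ and $M'$. These classes extend over $V_0$ and $V$ as rational classes reducing to $x$. By additivity and Lemma \ref{lem:psi} c), $b(W,I)=b(N\times[0,1],\phi)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sss}]
Bordant smoothings with equal Euler characteristic become diffeomorphic over $B$ after adding the same number of copies of $S^q\times S^q$ to each \cite[Theorem 2]{K}. So the map is well-defined. The Euler characteristic of a smoothing is determined by $B$ and the rank of its Q-form. If $E\oplus\HH^k\cong\bar E(M,f)\oplus\HH^k$, then Lemma \ref{lem:split}, applied to $M\#k(S^q\times S^q)$, gives a point in the fibre over $E$. This much is as in \cite[Theorem 1.11]{N1}.

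Fix such a point $g_0$, and identify its reduced Q-form with $E$. For any $g$ in the fibre, choose a normal bordism $W$ from $g_0$ to $g$ and an isomorphism $I$ of reduced Q-forms. Let $d(g)$ be the class of $b(W,I)$ in the quotient group of the theorem. By Proposition \ref{prop:props}, $d(g)$ is independent of $W$ and $I$, and depends only on the h-cobordism class of $g$. By Proposition \ref{prop:real}, $d$ is surjective.

Suppose that $d(g)=d(g')$, and let $W',I'$ be the choices for $g'$. After adding a closed manifold to $W$ and composing $I$ with an automorphism of $E$, we have $b(W,I)=b(W',I')$. Then $b(-W\cup W',I'I^{-1})=0$. By Theorem \ref{thm:main}, $g$ and $g'$ are h-cobordant over $(B,\xi)$.
\end{proof}

\section{Counterexamples to the Q-form conjecture}\label{s:counter}

Fix an even $q\geq4$ and a finitely generated abelian group $G$. Write $G=\bigoplus_{i=1}^{r+s}\langle g_i\rangle$, where $g_1,\dots,g_r$ have finite order and the other $g_i$ have infinite order.

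\subsection{The normal type}

Let $C$ be the Moore space with $H_{q-2}(C)=G$ associated to this presentation. It has one $0$-cell, $r+s$ cells of dimension $q-2$, and $r$ cells of dimension $q-1$. Let $P_1$ and $P_2$ be the Postnikov sections of $S^2$ and $C$ obtained by killing the homotopy groups in degrees $\geq q$. Put
\[
P=P_1\times P_2,\qquad B=P\times BO\langle q+1\rangle,
\]
where $BO\langle q+1\rangle$ is the $q$-connected cover of $BO$. Let $\xi$ be pulled back from this factor. Then $v_q(\xi)=0$, and $(B,\xi)$ is the normal $(q{-}1)$-type of every manifold that has a smoothing over it.

\begin{lem}\label{lem:P}
We have $H_{q-1}(B)=0$ and $H_q(B)=H_q(P)=G$. Moreover, $\beta x\cup y=0$ for all $x,y\in H^q(P;\Q/\Z)$.
\end{lem}

\begin{proof}
The maps $S^2\to P_1$ and $C\to P_2$ are $q$-connected, and their sources have $H_q=0$. So they are isomorphisms on homology in degrees $\leq q$. By the K\"unneth formula $H_{q-1}(P)=0$ and $H_q(P)=H_2(P_1)\otimes H_{q-2}(P_2)=G$. Hence $x=a\times x'$ and $y=a\times y'$, where $a$ generates $H^2(P_1)$. Since $q\geq4$, we have $H^4(P_1)=0$. So $\beta x\cup y=a^2\times(\beta x'\cup y')=0$.
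\end{proof}

By the lemma, a smoothing over $(B,\xi)$ has torsion-free $H_q$. So $A=G$, and its Q-form equals its reduced Q-form.

\subsection{A smoothing with a rigid lattice}

We use two known results.

\begin{itemize}
\item For every sufficiently large multiple $m$ of $8$, there is a positive definite even unimodular lattice of rank $m$ whose only isometries are $\pm1$ \cite{Ba}.
\item Every even unimodular lattice with signature divisible by $8|bP_{2q}|$ is the intersection form of a closed $(q{-}1)$-connected $2q$-manifold that is parallelisable away from a point. It is obtained by plumbing and capping off the boundary; see \cite[Chapter V]{Br} and \cite[\S7]{KM}.
\end{itemize}

Fix a lattice $\Gamma$ as in the first result, whose rank is greater than $2r$ and divisible by $8|bP_{2q}|$.

Let $\mathcal H_i$ denote the hyperbolic plane with basis $e_i,e_i'$ and with $\mu(e_i)=0$, $\mu(e_i')=g_i$. In the orthogonal sums below, the summands need not have surjective $\mu$.

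\begin{lem}\label{lem:lattice}
There are a homomorphism $\mu_\Gamma:\Gamma\to\Tor G$ and a positive definite even unimodular lattice $\Gamma'$ of the same rank as $\Gamma$ such that
\[
(\Gamma,\mu_\Gamma)\oplus\HH^r\cong(\Gamma',0)\oplus\mathcal H_1\oplus\dots\oplus\mathcal H_r .
\]
\end{lem}

\begin{proof}
Let $n=|\Tor G|$. An even unimodular $\Z_p$-lattice of rank at least $3$ splits off a hyperbolic plane, by the Chevalley--Warning theorem and Hensel's lemma. So $\Gamma\otimes\Z_p$ splits off $r$ hyperbolic planes for every $p$. By the Chinese remainder theorem there are $\gamma_1,\dots,\gamma_r\in\Gamma$ that are linearly independent modulo each prime dividing $n$ and satisfy $\lambda(\gamma_i,\gamma_j)\equiv0$ mod $2n^2$ for all $i,j$.

Let $h_i,h_i'$ be the standard basis of $\HH^r$, and put
\[
u_i=\gamma_i+nh_i-\sum_{j}\frac{\lambda(\gamma_i,\gamma_j)}{2n}\,h_j'\in\Gamma\oplus\HH^r .
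\]
Then $\lambda(u_i,u_j)=0$ for all $i,j$, and the $u_i$ are linearly independent modulo every prime. Since the lattice is even and unimodular, there are vectors $u_i'$ such that $u_i,u_i'$ is a standard basis of a sum of $r$ hyperbolic planes. Let $\Gamma'$ be its orthogonal complement, which is positive definite by comparing signatures.

Define $\mu(z)=\sum_i\lambda(u_i,z)g_i$. Then $\mu$ vanishes on $\Gamma'$ and on the $u_i$, and $\mu(u_i')=g_i$. It also vanishes on $\HH^r$, because the $\HH^r$-component of each $u_i$ is divisible by $n$. Take $\mu_\Gamma=\mu|_\Gamma$.
\end{proof}

\begin{prop}\label{prop:M0}
There is a smoothing $f_0:M_0\to B$ whose Q-form is
\[
E=(\Gamma,\mu_\Gamma)\oplus\mathcal H_{r+1}\oplus\dots\oplus\mathcal H_{r+s},
\]
such that $[M_0]$ maps to zero in $H_{2q}(P)$.
\end{prop}

\begin{proof}
Let $K$ be the $q$-skeleton of $S^2\times C$. The map $K\to P$ is $q$-connected, $H_{q-1}(K)=0$, and $H_q(K)$ has a basis mapping to $g_1,\dots,g_{r+s}$. Let $U\subset\mathbb R^{2q+1}$ be a smooth regular neighbourhood of a simplicial $q$-complex homotopy equivalent to $K$. By general position $\partial U\to U$ is $q$-connected. Using the framing of $U$, we get a smoothing $\partial U\to B$. There is an exact sequence
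\[
0\to H_{q+1}(U,\partial U)\cong H^q(K)\to H_q(\partial U)\to H_q(K)\to0,
\]
in which the subgroup is a lagrangian mapping to zero in $G$. The intersection form is even, so the Q-form of $\partial U$ is $\mathcal H_1\oplus\dots\oplus\mathcal H_{r+s}$.

Let $Y$ be a closed $(q{-}1)$-connected manifold with intersection form $\Gamma'$, parallelisable away from a point. Its normal bundle is pulled back from $S^{2q}$, so it has a normal map to $B$ whose $P$-component is constant. Then $Y\#\partial U\to B$ is a smoothing, and its fundamental class maps to zero in $H_{2q}(P)$. By Lemma \ref{lem:lattice} its Q-form is $E\oplus\HH^r$. Now apply Lemma \ref{lem:split}.
\end{proof}

\subsection{Distinguishing the homotopy types}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Proposition \ref{prop:real}, for each non-zero $t\in\LL(G,0)\cong\Lambda^2(\Tor G)$ there are a smoothing $f_t:M_t\to B$, a normal bordism $W_t$ from $f_0$ to $f_t$ and an isomorphism of Q-forms $I_t$ with $b(W_t,I_t)=t$. For $t=0$ take the product bordism and the identity. This gives a). We use $I_t$ to identify the Q-form of $f_t$ with $E=(H,\lambda,\mu)$.

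Regard $M_t$ as a subspace of $P$, by means of a mapping cylinder. The group $\Xi(P,M_t)$ is then the subgroup $\Xi\leq H_\Q$ of all lifts of elements of $G^\vee$, and is the same for all $t$. Since $[M_t]$ maps to zero in $H_{2q}(P)$, there is a class $w_t\in H_{2q+1}(P,M_t)$ with boundary $[M_t]$. By Lemmas \ref{lem:psi} d) and \ref{lem:P}, the pairing
\[
\psi_t=\psi_{w_t}:\Xi\times\Xi\to\Q/\Z
\]
is independent of the choice of $w_t$. In the mapping cylinder of $W_t\to P$, the class $w_0-[W_t]$ has boundary $[M_t]$, so it comes from a possible choice of $w_t$. By Lemma \ref{lem:psi} a),
\begin{equation}\label{eq:diff}
\psi_t(\tilde x,\tilde y)=\psi_0(\tilde x,\tilde y)-t(x,y).
\end{equation}

Now let $g:M_{t'}\to M_t$ be a homotopy equivalence. The signatures are equal and non-zero, so $g$ has degree $1$ and induces an isometry $g^*$ of $H$. The pair $(P,M_{t'})$ is $q$-connected and $\pi_i(P)=0$ for $i\geq q$. So by obstruction theory $g$ extends to a map of pairs $(P,M_{t'})\to(P,M_t)$, which sends $w_{t'}$ to a possible choice of $w_t$. Hence $g^*$ preserves $\Xi$, and
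\begin{equation}\label{eq:nat}
\psi_t(\tilde x,\tilde y)=\psi_{t'}(g^*\tilde x,g^*\tilde y).
\end{equation}

The isometry $g^*$ also preserves the image $D$ of $H^q(P;\Q)$ in $H_\Q$, which is spanned by $e_{r+1},\dots,e_{r+s}$. So it preserves $D^\perp=\Gamma_\Q\oplus D$ and acts on $(D^\perp\cap H)/(D\cap H)\cong\Gamma$. By the choice of $\Gamma$, it acts as a sign $\varepsilon=\pm1$.

Let $x,y\in G^\vee$ vanish on $g_{r+1},\dots,g_{r+s}$, and choose their lifts in $\Gamma_\Q$. Then $g^*\tilde x=\varepsilon\tilde x+d$ and $g^*\tilde y=\varepsilon\tilde y+d'$ for some $d,d'\in D$. By Lemma \ref{lem:psi} c), $\psi_{t'}(d,\cdot)=0$ and $\psi_{t'}(\tilde x,d')=\lambda(\tilde x,d')=0$. So \eqref{eq:nat} becomes
\[
\psi_t(\tilde x,\tilde y)=\varepsilon^2\psi_{t'}(\tilde x,\tilde y)=\psi_{t'}(\tilde x,\tilde y),
\]
and \eqref{eq:diff} gives $t(x,y)=t'(x,y)$. Every element of $(\Tor G)^\vee$ is the restriction of such an $x$. Therefore $t=t'$, which proves b).
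\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} E. Bannai, \emph{Positive definite unimodular lattices with trivial automorphism groups}, Mem. Amer. Math. Soc. \textbf{85} (1990), no. 429.

\bibitem{MATRIX} J. Bowden, D. Crowley, J. Davis, S. Friedl, C. Rovi and S. Tillmann, \emph{Open problems in the topology of manifolds}, 2019--20 MATRIX Annals, Springer, 2021.

\bibitem{Br} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{CS} D. Crowley and J. Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\Z[\pi])$}, Forum Math. \textbf{23} (2011), 483--538.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{K} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{KS} M. Kreck and J. A. Schafer, \emph{Classification and stable classification of manifolds: some examples}, Comment. Math. Helv. \textbf{59} (1984), 12--38.

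\bibitem{KSt} M. Kreck and S. Stolz, \emph{A diffeomorphism classification of $7$-dimensional homogeneous Einstein manifolds with $SU(3)\times SU(2)\times U(1)$-symmetry}, Ann. of Math. \textbf{127} (1988), 373--388.

\bibitem{N1} Cs. Nagy, \emph{Extended surgery theory for simply-connected $4k$-manifolds}, arXiv:2402.13394.

\bibitem{N2} Cs. Nagy, \emph{Realising automorphisms of the extended intersection form by diffeomorphisms}, arXiv:2608.24617.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{St} N. E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. \textbf{48} (1947), 290--320.

\bibitem{W64} C. T. C. Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

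\end{document}
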